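\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{{\mathcal C}}
\def\H{{\mathcal H}}
\def\K{{\mathcal K}}
\def\LL{{\mathcal L}}
\def\WY{\mathcal{WY}}
\def\mfc{\mathfrak{C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[The classification of H\'enon maps without inverse limits]{Stable arcs and
the classification of H\'enon maps in the presence of strange attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boro\'nski and \v Stimac classified the H\'enon maps with Wang--Young parameters
by their kneading sets and folding patterns, using inverse limits of densely
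branching trees. We give a direct proof. A conjugacy preserves the stable arcs
that meet a given fold of the unstable manifold three times, and these arcs
locate the critical points. Both signs of the Jacobian are treated at once. The
only dynamical input is the description of the critical set and of the coding due
to Wang and Young.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{H\'enon attractors}
The maps $F_{a,b}(x,y)=(1+y-ax^2,bx)$ were proposed by H\'enon \cite{H} as a
simple model with a strange attractor. Benedicks and Carleson \cite{BC}
established such attractors for a positive measure set of parameters near
$(2,0)$, and Mora and Viana \cite{MV} extended this to H\'enon-like families.
Wang and Young \cite{WY} obtained a positive measure set near $(a^*,0)$, for both
signs of $b$, whenever $a^*\in[1.5,2]$ and $1-a^*x^2$ is a Misiurewicz map. We
write $\WY$ for their parameters. For these the attractor $\Lambda$ contains a
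Cantor set $\C$ of critical points, which divides it into a left and a right
part. Orbits therefore have itineraries in the symbols $-$ and $+$.

\subsection{Kneading sets and folding patterns}
A unimodal map is described by the itinerary of its critical value \cite{MT}. A
planar counterpart was conjectured in \cite{CGP}. It was developed for Lozi maps
by Ishii \cite{I} and by Misiurewicz and \v Stimac \cite{MS}, and for $\WY$ by
Boro\'nski and \v Stimac \cite{BS2}, whose terminology we follow.

Let $W^u$ be the unstable manifold of the fixed point $X\in\Lambda$. The points
of $\mfc=\C\cap W^u$ are the \emph{basic critical points}, and their images are
the \emph{turning points}. The \emph{kneading set} is the set of two-sided
itineraries of the turning points. The points of $\bigcup_{n\ge1}F^n(\mfc)$ are
\emph{post-critical}. Moving along $W^u$, write $0$ for each basic critical
point, $1$ for each post-critical point, and a dot for $X$. The resulting
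sequence is the \emph{folding pattern}.

\subsection{Statement of results}
We prove the classification theorem \cite[Theorem 1.4]{BS2}. Trapping discs are
defined in Subsection \ref{ss:disc}; they include the discs used in \cite{BS2}.

\begin{theorem}\label{main}
Let $F_1,F_2$ be H\'enon maps with parameters in $\WY$, attractors
$\Lambda_1,\Lambda_2$ and trapping discs $D_1,D_2$.
\begin{enumerate}[(1)]
\item Their kneading sets coincide if and only if their folding patterns
coincide.
\item If their kneading sets coincide, then $F_1|_{\Lambda_1}$ and
$F_2|_{\Lambda_2}$ are topologically conjugate.
\item If $F_1|_{D_1}$ and $F_2|_{D_2}$ are topologically conjugate, then their
kneading sets coincide and their folding patterns coincide.
\end{enumerate}
\end{theorem}

As in \cite{BS2}, part (3) assumes a conjugacy of the discs. The admissibility
criterion \cite[Theorem 1.1]{BS2} is neither used nor reproved here.

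\subsection{The approach}
The difficulty lies in (3), because critical points are defined by derivatives.
In \cite{BS2} stable manifolds are collapsed to obtain a tree, following
\cite{CP,BS1}, and the attractor is represented as an inverse limit. The critical
orbits are then recovered from a hierarchy of stems and branch points. The two
signs of $b$ require separate constructions.

We work instead in a disc bounded by one fold of $W^u$ and one stable arc. A
\emph{cap} is a stable arc in this disc that meets the fold at both ends and at a
third point. Conjugacies preserve caps. Lemma \ref{cap} says that a stable arc
along which the forward itinerary changes is confined by a cap, and that no cap
goes around the tip of the fold. It follows that a conjugacy preserves the tip,
and sends the other turning points in the disc to post-critical points. An
induction along $W^u$ completes the proof.

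Several ingredients are borrowed, although we prove them all. Lemma \ref{leaf} is
the standard construction of long stable leaves \cite{BC,MV,BV,WY}. Lemma
\ref{dense} adapts the capture argument of \cite{BC}, with a choice of time as in
Pliss's lemma \cite{P}. The critical locus comes from \cite{BS2}, and our caps
correspond to the tangencies that produce branch points in
\cite[Appendix B]{BS2}. Section \ref{sec:kn} is a shortened form of arguments in
\cite{MS,BS2}.

\section{Preliminaries}

We write $F=F_{a,b}$ and $P^j=F^j(P)$. A \emph{system constant} is a positive
number independent of $b$, and $K$ denotes one that may change from line to line.
As in \cite{WY}, $|b|$ is small compared with all system constants. We never
compare the constants of two different maps. A \emph{$C^2(b)$ graph} is a graph
over the $x$-axis with slope and curvature $O(|b|)$.

\subsection{The theorems of Wang and Young}
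Let $q(x)=1-ax^2$. There are intervals $I_0\subset\Int I$ with
$q(I)\subset\Int I_0$, a rectangle $R=I\times[-\kappa|b|,\kappa|b|]$, and a disc
$R_0$ with $I_0\times[-\kappa|b|,\kappa|b|]\subset R_0\subset R$ and
$F(R)\subset\Int R_0$. Put $R_k=F^k(R_0)$ and $\Lambda=\bigcap_kR_k$. We have
$d(R_1,\partial R_0)\ge|b|/K$, and $F^{-1}$ is $K/|b|$-Lipschitz on $R$. Hence
\begin{equation}\label{margin}
d(R_{k+1},\partial R_k)\ge|b|^{2(k+1)}.
\end{equation}

\begin{theorem}[{\cite[Theorems 1.1, 1.6, 1.8]{WY}}]\label{WY}
For $(a,b)\in\WY$ the following hold, with system constants
$\chi,\omega$, $\rho<1$ and a small $\delta$.
\begin{enumerate}[(W1)]
\item $\C=\bigcap_k\C^{(k)}$, where $\C^{(0)}=R_0\cap\{|x|\le\delta\}$ and
$\C^{(k+1)}\subset\C^{(k)}\cap R_{k+1}$. The set $\C^{(k)}$ has finitely many
components, the \emph{boxes of level $k$}. Such a box $Q$ is bounded by two
vertical segments and two $C^2(b)$ graphs in $\partial R_k$. Its width is
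$\approx\min(2\delta,\rho^k)$ and its height is $O(|b|^{k/2})$. Each component of
$Q\cap R_{k+1}$ is a \emph{strip} between two $C^2(b)$ graphs in
$\partial R_{k+1}$ that stretch across $Q$. Each strip contains exactly one box
of level $k+1$.
\item Each horizontal side of a box of level $k$ has a distinguished point,
within $O(|b|^{k/4})$ of the vertical midline of the box. The tangent vector to
the side at this point is exponentially contracted by $DF^n$. Let $\H$ be the set
of these points. For $z\in\C\cup\H$ and $n\ge1$,
$$|DF^n(z)(0,1)|\ge K^{-1}e^{\chi n},\qquad d_\C(z^n)\ge K^{-1}e^{-\omega n}.$$
Here $d_\C=0$ on $\C$, and for $P\in\C^{(0)}\setminus\C$ the number $d_\C(P)$ is
the distance from $P$ to the midline of the last box containing $P$.
\item Give $P\in\Lambda\setminus\C$ the \emph{address} $-$ or $+$ according as it
lies to the left or right of that midline (of $x=0$ if $P\notin\C^{(0)}$). Give
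the points of $\C$ both addresses. The sequences of addresses along orbits,
called \emph{itineraries}, form a subshift $\Sigma_F$. An itinerary determines
its point, and the resulting map $\iota:\Sigma_F\to\Lambda$ is continuous.
\end{enumerate}
\end{theorem}

By (W2) an orbit meets $\C$ at most once. Two points $P,P'\in\Lambda$ are
\emph{separated at time $j$} if $P^j$ and $P'^j$ have no common address. By (W3),
\begin{equation}\label{sep}
\text{distinct points of $\Lambda$ are separated at some time $j\in\mathbb Z$.}
\end{equation}

\subsection{The unstable manifold and trapping discs}\label{ss:disc}
The map $q$ has one orbit of period two, $x_-\in(-0.32,-0.23)$ and
$x_+\in(0.8,0.92)$. Let $\{P_-,P_+\}\subset\Lambda$ be the corresponding orbit of
$F$, its only orbit of period two. The unstable eigenvalue is negative at $X$ and
positive at the other fixed point.

The decreasing branch of $q^{-1}$ maps $[x_--0.02,x_++0.02]$ into itself, away
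from $0$, and its iterates converge to the fixed point. By the unstable manifold
theorem, $W^u$ therefore contains a $C^2(b)$ graph $G\ni X$ over this interval,
and $F^{-n}(G)$ misses $\C^{(0)}$ for $n\ge1$.

Put $r=\kappa+2$ and $B=[-2,2]\times[-r|b|,r|b|]$. A \emph{trapping disc} is a
closed disc $D\subset\Int B$ with $\Lambda\cup F(D)\subset D$ such that
$\partial D\cap\{x>3/4\}$ lies on the image of one $C^2(b)$ graph. The discs of
\cite{BS2} qualify for both signs of $b$, since this part of their boundary is
the first fold of the unstable manifold of a fixed point.

\section{Stable leaves}

Besides the Euclidean norm we use $\|(u,v)\|^2=u^2+v^2/|b|$. In both norms $DF$
is bounded by $10$ near $B$. Put $\lambda=|b|^{1/100}$.

\begin{lem}\label{leaf}
Let $1\le n\le\infty$. Suppose that $P^i=(x_i,bx_{i-1})\in B$ and
$\|DF^i(P)\|\ge\lambda^i$ for all integers $0\le i\le n$. Then there is a
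holomorphic function $g$ on $|\xi|<2r$, real on the real axis and with
$g(x_{-1})=x_0$, such that the first coordinate $x_i+u_i$ of $F^i(g(\xi),b\xi)$
satisfies
\begin{equation}\label{contr}
|u_i|\le|b|^{3(i+1)/4}\qquad(0\le i<n).
\end{equation}
If $n=\infty$, then every point $(x,b\xi)\in\mathbb C^2$ with $|\xi|<2r$ whose
orbit satisfies \eqref{contr} up to a factor $3$ has $x=g(\xi)$.
\end{lem}

\begin{proof}
Let $A_i=DF^i(P)$, and let $e_i$ be its most contracted unit vector. Then
$\|A_ie_i\|\le(|b|/\lambda)^i$. Estimating $A_{i+1}e_i$ gives
$|\sin\angle(e_i,e_{i+1})|\le10|b|^i\lambda^{-2i-1}$. So $e_n$, or the limit
direction if $n=\infty$, is contracted by $A_i$ at least by the factor
$|b|^{0.95i}$ for $1\le i\le n$. In particular its first coordinate is at most
$|b|^{0.45}$. After rescaling we get a solution $s$ of the linearized equation
$s_{i+1}=-2ax_is_i+bs_{i-1}$ with $s_{-1}=1$ and $|s_i|\le2|b|^{0.95(i+1)}$ for
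$i<n$. Let $w$ be the solution with $w_{-1}=0$, $w_0=1$. Then $|w_i|\le10^i$ and
$w_{i+1}s_i-w_is_{i+1}=(-b)^{i+1}$.

We must solve $u_{i+1}=-2ax_iu_i+bu_{i-1}-au_i^2$ with $u_{-1}=\xi-x_{-1}$. By
variation of constants, any fixed point of
$$(\Phi u)_i=(\xi-x_{-1})s_i+a\sum_{0\le j<n-1}(-b)^{-j-1}
w_{\min(i,j)}s_{\max(i,j)}u_j^2$$
is a solution. Use the norm $\sup_{0\le i<n}|u_i||b|^{-3(i+1)/4}$. On the ball of
radius $3$, both the norm of $\Phi u$ and the Lipschitz constant of $\Phi$ are at
most $K|b|^{1/5}$. The fixed point is holomorphic in $\xi$, and we set
$g(\xi)=x_0+u_0$.

If $n=\infty$ and $u$ is any solution in this ball, then $u-\Phi u$ is a multiple
of $w$. It vanishes, since $s$ and $w$ cannot both decay faster than $\lambda^i$.
\end{proof}

The arc $\{(g(\xi),b\xi):-r\le\xi\le r\}$ is the \emph{leaf of order $n$} through
$P$. It joins the top of $B$ to the bottom. For $i<n$ its $i$th image lies within
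$2|b|^{3(i+1)/4}$ of $P^i$. By Cauchy's estimates $|g'|,|g''|\le|b|^{3/4}$ on
$[-r,r]$, and the tangent vectors of a leaf of infinite order are exponentially
contracted.

Call $P\in R$ \emph{expanding} if $|DF^n(P)(1,0)|\ge K^{-1}e^{\chi n}$ for all
$n\ge0$. By \emph{the leaf} of such a point we mean its leaf of infinite order.
The last assertion of Lemma \ref{leaf} shows that, for two expanding points, the
difference of the functions $g$ is either identically zero or has no complex
zero. The points of $F(\C\cup\H)$ are expanding, since $DF(0,1)=(1,0)$. So are
$P_\pm$, after decreasing $\chi$; denote their leaves by $\beta_\pm$.

A continuum $Z$ is \emph{stable} if $\diam F^n(Z)\to0$. The next lemma makes
leaves visible to a conjugacy.

\begin{lem}\label{rigid}
If a stable continuum $Z\subset B$ meets the leaf $\beta$ of an expanding point
$P$, then $Z\subset\beta$.
\end{lem}

\begin{proof}
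We may assume that $\beta\subset Z$. Suppose that $Z$ has a point to the right of
$\beta$; the other side is symmetric. Let $m$ be large, $\tau=10^{-3m}$, and
$P_t=P+(t,0)$. For $0\le t\le\tau$ and $i\le m$, the iterates and derivatives at
$P_t$ differ from those at $P$ by at most $10^{-m}$. So $P_t$ has a leaf of order
$m$. By Montel's theorem and the last assertion of Lemma \ref{leaf}, these leaves
converge uniformly to $\beta$ as $m\to\infty$. For large $m$, therefore, each of
them meets $Z$.

Fix an integer system constant $N$ with $e^{\chi N}>10^3$, and put
$h_n(t)=P_t^n-P^n$. For $m\le n\le Nm$ and $0\le t\le\tau$ we get
$$|h_n(t)|\le\diam F^n(Z)+K\,10^{Nm}|b|^{3m/4}.$$
Hence $|h_n|\le\eps_m$ on $[0,\tau]$ for all $n\le Nm$, where $\eps_m\to0$.

Now let $t$ be complex, and consider the ellipses
$E_s=\{\tau(1+\cosh\zeta)/2:|\operatorname{Re}\zeta|\le s\}$, with
$E_0=[0,\tau]$. If $|h_n|\le1$ on $E_s$, then $|h_{n+1}|\le K$ on $E_s$. By
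Hadamard's three lines theorem, $|h_{n+1}|\le1$ on $E_{\theta s}$, where
$\theta=\log(1/\eps_m)/\log(K/\eps_m)$. So $|h_n|\le1$ on $E_{\theta^n}$ for
$n\le Nm$. This ellipse contains the disc of radius $\tau\theta^{2n}/4$ about
$0$. Cauchy's estimate at $n=Nm$ gives
$$K^{-1}e^{\chi Nm}\le|h_{Nm}'(0)|\le4\cdot10^{3m}\theta^{-2Nm}.$$
This fails for large $m$, because $\theta\to1$.
\end{proof}

In particular $F(\beta_\pm)\subset\beta_\mp$. Let $e$ be the point where $G$
crosses $\beta_+$; then $G$ crosses $\beta_-$ at $e^1$. Let $J_0\subset G$ be the
arc from $e^1$ to $e$, and put $J_n=F^n(J_0)$. These arcs increase and exhaust
$W^u$. Also $G\subset J_2$, because $J_2$ goes around the first fold on each side
of $X$.

\begin{lem}\label{dense}
There is an integer system constant $M$ such that $d(P,J_{Mm})\le|b|^{5m}$ for
all $P\in\Lambda$ and $m\ge1$. In particular, $W^u$ is dense in $\Lambda$.
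\end{lem}

\begin{proof}
Under $q$, a point of $I$ to the right of $x_+$ lands to the left of $x_-$. A
point to the left of $x_-$ moves right by a definite amount and lands to the left
of $x_+$. So there is a system constant $N$ such that every point of $R$ comes
within $0.01$ of $\{x_-\le x\le x_+\}$ in at most $N$ steps. Any leaf through
such an iterate crosses $G$.

Put $\nu=|b|^{1/(200(N+1))}$ and $\mu=\nu^{1/5}$, and let $n\ge4N$. On the
segment from $P^{-n}$ to $X$, let $S$ be the first point with
$\|DF^n(S)\|\ge\mu^n$. Then $|S^n-P|\le K\mu^n$. Take a unit vector $v$ such that
the vectors $v_i=DF^i(S)v$ satisfy $\|v_n\|\ge\mu^n$. Let $k\in[0,n]$ minimize
$\nu^{-k}\|v_k\|$. Then $\mu^n\le10^n\|v_k\|\le10^n\nu^k$, so $k\le n/4$.

Choose $l\in[k,k+N]$ such that any leaf through $S^l$ crosses $G$. For
$1\le i\le n-l$,
$$\|v_{l+i}\|\ge\nu^{l-k+i}\|v_k\|\ge\nu^i(\nu/10)^N\|v_l\|\ge\lambda^i\|v_l\|.$$
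So $S^l$ has a leaf of order $n-l\ge n/2$. Its intersection with $G$ is carried
by $F^{n-l}$ to a point of $J_{n+2}$ within $\mu^n$ of $S^n$. Thus
$d(P,J_{n+2})\le K\mu^n$, and $\mu$ is a fixed positive power of $|b|$.
\end{proof}

\section{The critical locus}

\subsection{Parabolas and lenses}
For $z\in\C\cup\H$, let $\beta_z$ be the leaf of $z^1$ and $g_z$ its function.
The \emph{parabola} $\alpha_z=F^{-1}(\beta_z)$ is the graph of
$$y=ax^2-1+g_z(x),\qquad|x|\le r,$$
whose second derivative exceeds $2$. Two parabolas are equal or disjoint. The two
components of $\alpha_z\setminus\{z\}$ are its \emph{branches}.

If $z\in\H$, then $\alpha_z$ is tangent at $z$ to the side carrying $z$, since
$DF^n(z)$ cannot contract two directions. Consider a box $Q$. Its horizontal
sides and the boundaries of its strips are disjoint $C^2(b)$ graphs, each
carrying one point of $\H$. By convexity, the parabola of each of these points
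lies above its own graph. So these parabolas are in the same vertical order as
the graphs.

Let $z^-,z^+$ be the points of $\H$ on the lower and upper sides of $Q$. The
\emph{lens} $L(Q)$ is the part of $Q$ on or above $\alpha_{z^-}$. If $Q$ has
level $k$, its height is at most $K|b|^{(k+1)/4}$, and $z^-$ is within
$K|b|^{(k+1)/8}$ of the midline; for $k=0$ this follows from the tangency. Hence
$L(Q)$ lies within
$$\eps_k=|b|^{(k+1)/10}$$
of the midline. It is a disc bounded by an arc of $\alpha_{z^-}$ and an arc of
the upper side. Lenses of nested boxes are nested. Writing $\LL_k$ for the union
of the lenses of level $k$, we therefore have $\C=\bigcap_k\LL_k$.

\begin{lem}\label{locus}
There is an arc $\K$ from the bottom of $R_0$ to its top with these properties.
\begin{enumerate}[(1)]
\item $\K\cap R_k\subset\LL_k$ and $\K\cap\Lambda=\C$. In each lens, $\K$ runs
from $z^-$ to $z^+$ through the interior.
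\item For $z\in\C\cup\H$, the part of $\K$ before $z$ lies strictly below
$\alpha_z$, and the part after $z$ lies strictly above it.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q$ be a box of level $k$. Each component of $Q\setminus R_{k+1}$ is a band
between two consecutive graphs. Let $z\in\H$ be on the lower graph and $z'\in\H$
on the upper one. Join $z$ to $z'$ through the interior of the band, staying
above $\alpha_z$. This arc lies in $L(Q)$ and below $\alpha_{z'}$. Do this in
every box. The lenses are nested and their diameters tend to zero, so these arcs
together with $\C$ form an arc $\K$.

Property (1), and (2) for $z\in\H$, hold by construction. For $z\in\C$, the
parabola $\alpha_z$ lies between $\alpha_{z^-}$ and $\alpha_{z^+}$ for every box
containing $z$. This gives (2).
\end{proof}

Since $\K$ crosses every box close to its midline, the address of a point of
$\Lambda\setminus\C$ is the side of $\K$ on which it lies. We order $\C$ along
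$\K$, and speak of one critical point being \emph{below} another.

\begin{lem}\label{rec}
Let $z\in\C\cup\H$ and $k\ge0$. Then $z^n\notin\LL_k$ for $1\le n\le2M(k+1)$, and
$F^k(\beta_z\cap R_0)$ misses $\LL_k$. In particular, no two points of
$\beta_z\cap\Lambda$ are separated at a nonnegative time.
\end{lem}

\begin{proof}
Let $P$ lie in a box of level $k$, within $2\eps_k$ of its midline. As the lenses
are nested, $d_\C(P)\le4\eps_k<K^{-1}e^{-2\omega M(k+1)}$. By (W2), $P$ is none
of the points $z^n$ in question.

The set $F^k(\beta_z\cap R_0)$ is connected, lies in $R_k$, contains $z^{k+1}$,
and has diameter less than $\eps_k$. If it met $L(Q)$ it would lie in $Q$, and
$z^{k+1}$ would be such a point $P$. So it misses $\LL_k$, and hence $\K$.
\end{proof}

\subsection{Laps and crosscuts}
A \emph{lap} is an arc of $W^u$ with no post-critical point in its interior. The
backward images of that interior miss $\K$. So by \eqref{sep}, distinct points of
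a lap are separated at some nonnegative time.

\begin{lem}\label{lap}
Let $\ell$ be a lap.
\begin{enumerate}[(1)]
\item For $z\in\C\cup\H$, the lap meets $\beta_z$ at most once. Two distinct
points of $\ell\cap\alpha_z$ are separated at time $0$. So there are at most two,
and if there are two they lie on different branches.
\item If $c\in\mfc$ is interior to $\ell$, then $\ell\setminus\{c\}$ lies
strictly below $\alpha_c$. There is no other critical point interior to $\ell$,
and the address changes at $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Lemma \ref{rec}. For (2), note that
$\ell\cap\alpha_c=\{c\}$ by (1). Take a box of high level containing $c$, and
follow $\ell$ from $c$ in both directions until it leaves the box. By
\eqref{margin} it leaves through vertical sides. The two chords from $c$ to the
exit points are nearly horizontal. They are also nearly opposite, because $\ell$
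is a $C^1$ arc. So the exit points are on opposite vertical sides. These sides
lie below $\alpha_c$ and on opposite sides of $\K$.

Thus both halves of $\ell\setminus\{c\}$ lie below $\alpha_c$, and any other
critical point of $\ell$ is below $c$. By symmetry, there is no other one in the
interior.
\end{proof}

The arc $J_0$ is a lap and crosses $\K$ at one point $z_0$. The post-critical
points of $J_n$ are the points $c^m$ with $1\le m\le n$ and
$c\in\mfc\cap J_{n-m}$. By induction, $J_n$ contains only finitely many critical
and post-critical points. We orient $W^u$ so that $z_0$ precedes $X$. The folding
pattern is now well defined.

Let $L$ be a lens, and let $J\subset W^u$ be an arc whose endpoints and
post-critical points lie outside $L$. By \eqref{margin} and Lemma \ref{lap}, each
component of $J\cap L$ is either a single point of the parabolic side or a
\emph{crosscut}. By this we mean a lap that joins the two branches of that side
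through $\Int L$ and meets $\K$ in exactly one point. The crosscuts divide $L$
into linearly ordered closed \emph{pieces}, which $\K$ visits in order.

\begin{lem}\label{parent}
The set $\mfc$ is dense in $\C$. Moreover, if $c\in\mfc\cap J_n$ and $n\ge1$,
then some lens contains $c$ and a point of $\mfc\cap J_{n-1}$, but no
post-critical point of $J_n$.
\end{lem}

\begin{proof}
Let $c\in\C$ lie in the lens $L=L(Q)$ of level $k$. The function $f=g_c-g_{z^-}$
is holomorphic on $|\xi|<2r$, with $0<|f|<1$. On the real axis it is the height
of $\alpha_c$ over $\alpha_{z^-}$. The parabola $\alpha_c$ lies above the lower
boundary of the strip containing $c$. So \eqref{margin} gives
$f\ge|b|^{2(k+1)}$ at the abscissa of $z^-$. Harnack's inequality for $-\log|f|$
gives $f\ge|b|^{4(k+1)}$ at the abscissa of $c$. Hence the closed ball of radius
$|b|^{5(k+1)}$ about $c$ lies in $\Int L$.

By Lemma \ref{dense}, $J_{M(k+1)}$ meets $\Int L$. Its endpoints lie outside
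$\C^{(0)}$, and its post-critical points lie outside $L$ by Lemma \ref{rec}. So
it contains a crosscut of $L$, and hence a critical point in $L$. This proves
density.

For the second assertion, if $n\le M$ take the lens of level $0$, which contains
$z_0$. Otherwise take the lens of level $k$ containing $c$, where
$M(k+1)<n\le2M(k+1)$. In both cases Lemma \ref{rec} excludes the post-critical
points of $J_n$.
\end{proof}

\section{Kneading sets and folding patterns}\label{sec:kn}

A \emph{basic point} is a basic critical or post-critical point. A \emph{basic
arc} joins two consecutive basic points. The \emph{past} of a point is its
itinerary at negative times.

We first observe that a basic critical point is determined by its past. Let
$c,c'\in\mfc$ have the same past. For large $n$ the arc between $c^{-n}$ and
$c'^{-n}$ is a lap. If $n\ge1$, its endpoints have the same address, so by Lemma
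\ref{lap} it contains no critical point, and its image is again a lap. Thus $c$
and $c'$ are interior to a common lap, and $c=c'$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
The folding pattern determines the action of $F$ on basic points. Indeed, this
action is the unique order reversing bijection from the basic points onto the
post-critical points that exchanges the two sides of $X$. The pattern also
determines the addresses, which are $+$ at $X$ and change exactly at the $0$s.
This gives the forward itinerary of each critical point. Each basic arc lies in
the image of exactly one basic arc, so following these arcs backwards gives the
past as well. Hence the pattern determines the kneading set.

Conversely, we recover the pattern on the arc $\ell_n\subset W^u$ between $z_0^n$
and $z_0^{n+1}$ by induction. On $\ell_0$ it is $0\cdot1$. Suppose that it is
known on $\ell_n$. As above, this gives the past of each critical point of
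$\ell_n$, and the kneading set then gives its whole itinerary. The post-critical
points of $\ell_{n+1}=F(\ell_n)$ are the images of the basic points of $\ell_n$.
So we know their order and their addresses. By Lemma \ref{lap}, two consecutive
ones enclose one critical point if their addresses differ, and none otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\Sigma\subset\Sigma_{F_1}\cap\Sigma_{F_2}$ be the closure of the full shift
orbit of the common kneading set. By \eqref{sep}, every arc of $W^u_i$ meets the
full orbit of $\mfc_i$. So Lemma \ref{dense} gives $\iota_i(\Sigma)=\Lambda_i$.

Suppose that $p\ne p'$ in $\Sigma$ and $\iota_1(p)=\iota_1(p')$. After a shift,
$p$ and $p'$ are the two itineraries of a point $c\in\C_1$. By Lemma
\ref{parent}, $c$ is a limit of points $c_n\in\mfc_1$. Since $c^j\notin\C_1$ for
$j\ne0$, the two itineraries of $c_n$ converge to $p$ and $p'$. The kneading sets
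coincide, so they are also the two itineraries of a critical point of $F_2$. By
continuity, $\iota_2(p)=\iota_2(p')$.

By symmetry, $\iota_1$ and $\iota_2$ have the same fibers in the compact space
$\Sigma$. Hence $\iota_2\circ\iota_1^{-1}$ is a conjugacy.
\end{proof}

\section{The classification of H\'enon attractors}

\subsection{Bigons and caps}

\begin{df}
A \emph{bigon} is a closed disc $\Delta$ bounded by an arc $J\subset W^u$ and an
arc $\gamma$ of $\beta_+$ or of some $\beta_z$, $z\in\mfc$. We require that $J$
contain exactly one post-critical point $v$, and that $v$ be a turning point
interior to $J$. The point $v$ is the \emph{tip}. It divides $J$ into two laps,
the \emph{halves}.

For an arc in $\Delta$ with endpoints on $J$, its \emph{span} is the subarc of
$J$ between those endpoints. A \emph{cap} is a stable arc in $\Delta$ whose
endpoints, and at least one other point, lie on $J$.
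\end{df}

A bigon lies in $\Int R_0$, because its boundary does. By Lemma \ref{rec}, the
arc $F^j(\gamma)$ and the post-critical points of $F^j(J)$ lie outside $\LL_j$
for every $j\ge0$. If $\gamma\subset\beta_+$, we use here that $F^j(\beta_+)$
misses $\C^{(0)}$.

\begin{lem}\label{cap}
Let $Z\subset\Delta$ be a stable arc with endpoints on $J$. Suppose that two
points of $Z\cap\Lambda$ are separated at a time $j\ge0$. Then the span of $Z$
lies in the span of a cap and does not contain the tip. In particular, the span
of a cap never contains the tip.
\end{lem}

\begin{proof}
The arc $F^j(Z)\subset\Int R_j$ meets $\K$ at a point $S$, which is interior to a
lens $L$ of level $j$. Divide $L$ into pieces by the crosscuts of $F^j(J)$. The
interiors of the pieces miss the boundary of $F^j(\Delta)$, so $S$ lies in a
piece contained in $F^j(\Delta)$. This is neither the top nor the bottom piece,
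since those meet $\partial R_j$. Let $C'$ be its lower crosscut, $C$ its upper
crosscut, and $c$ the critical point of $C'$.

By Lemma \ref{lap}, $\alpha_c$ meets $C'$ only at $c$, and its branches cross $C$
once each, say at $P$ and $P'$. Let $A\subset\alpha_c$ and $U\subset C$ be the
arcs between $P$ and $P'$, and let $V$ be the disc they bound. It is the part of
our piece on or above $\alpha_c$. Therefore $S\in V$ by Lemma \ref{locus}, and
$$V\cap F^j(J)=U\cup\{c\}.$$

By Lemma \ref{rigid}, $F^j(Z)$ is either contained in $\alpha_c$ or disjoint from
it. It cannot cross $C$, which is part of the boundary of $F^j(\Delta)$. Hence
$F^j(Z)\subset V$. The point $c$ is not an endpoint of $F^j(Z)$. Otherwise
$F^j(Z)$ would lie in the closure of one branch, and no two points of
$Z\cap\Lambda$ would be separated at time $j$. So both endpoints lie in $U$.

The span of $Z$ is thus contained in $F^{-j}(U)$, which is the span of the cap
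$F^{-j}(A)$. It does not contain $v$, because $v^j\notin L$.

Finally, a cap has three points on $J$, so two of them lie in the same half.
These two are separated at a nonnegative time, and the first part applies.
\end{proof}

\subsection{Conjugacies}
Let $H:D_1\to D_2$ be a conjugacy between $F_1$ and $F_2$. We attach the index
$i$ to objects of $F_i$ when needed. Clearly $H$ and $H^{-1}$ preserve stable
continua.

Take a short arc of $W_1^u$ around $X_1$. Its backward images stay near $X_1$,
and $F_1^{-1}$ exchanges its two sides. Its image under $H$ therefore lies in the
local unstable manifold of a fixed point with negative unstable eigenvalue. So
$H(X_1)=X_2$. By iteration, $H$ maps the line $W_1^u$ homeomorphically onto the
line $W_2^u$.

\begin{prop}\label{tip}
Suppose that $\Delta\subset D_1$ and $H(\Delta)$ are bigons, with unstable sides
$J$ and $H(J)$. If $c\in\mfc_1$ and $c^1\in\Delta\setminus\gamma$, then $H(c)$ is
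a basic point of $F_2$.
\end{prop}

\begin{proof}
Let $L_k$ be the lens of level $k$ containing $c$. For large $k$, a fixed lap
around $c$ contains a crosscut of $L_k$. Its endpoints $P_k,P_k'$ converge to $c$
from the two sides along $W_1^u$.

We claim that, for large $k$, the piece of $L_k$ below this crosscut lies in
$F_1^{-1}(\Delta)$. This is clear if $c^1\in\Int\Delta$. Otherwise $c^1=v$, and
$F_1^{-1}(\Delta)$ contains one of the two pieces. By Lemma \ref{lap}(2) the lap
$F_1^{-1}(J)$ lies on or below $\alpha_c$. Hence so does $F_1^{-1}(\gamma)$, and
so does the disc they bound. The upper piece contains points above $\alpha_c$,
which proves the claim.

The image of the parabolic side of $L_k$ lies in a leaf. By the claim, one
component $Z_k$ of the intersection of this leaf with $\Delta$ contains both
$F_1(P_k)$ and $F_1(P_k')$. For large $k$ the leaf misses $\gamma$, and it meets
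each half of $J$ at most once. So $Z_k$ is a stable arc with endpoints on $J$,
and its span contains $v$.

First take $c^1=v$, so that the spans of the $Z_k$ shrink to $v$. Suppose that
$H(v)$ is not the tip of $H(\Delta)$. For large $k$ both endpoints of $H(Z_k)$
then lie in one half of $H(J)$, and so are separated at a nonnegative time. By
Lemma \ref{cap}, $H(v)$ lies in the span of a cap of $H(\Delta)$. Applying
$H^{-1}$, we find $v$ in the span of a cap of $\Delta$, contrary to the same
lemma. Thus $H(v)$ is the tip.

Now let $c$ be arbitrary. The span of $H(Z_k)$ contains the tip. By Lemma
\ref{cap}, the points $H(F_1(P_k))$ and $H(F_1(P_k'))$ are not separated at any
nonnegative time. So the arc of $W_2^u$ between them is not a lap. These arcs
shrink to $H(c^1)$, and the post-critical points are discrete in the line
$W^u_2$. Hence $H(c^1)$ is post-critical, and $H(c)$ is basic.
\end{proof}

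\begin{proof}[Proof of Theorem \ref{main}(3)]
A leaf in $\{x>3/4\}$ meets a trapping disc in a connected set. Indeed, its
preimage is a strictly convex graph, which meets a $C^2(b)$ graph at most twice,
and transversally if twice. Consequently a subarc of $\beta_+$ or $\beta_z$ with
endpoints in $\Lambda$ lies in the trapping disc, and so does every bigon.

\smallskip\noindent\emph{The first bigon.}
Let $\Gamma$ be the union of the stable continua in $D$ that contain $P_+$ or
$P_-$. Then $H(\Gamma_1)=\Gamma_2$. Lemma \ref{rigid} gives
$\Gamma\subset\beta_+\cup\beta_-$, and the previous paragraph gives
$e,e^1\in\Gamma$. So $J_0$ is the arc of $W^u$ between the first points of
$\Gamma$ on the two sides of $X$. Its endpoint $e$ is the one whose image is the
other endpoint. Hence $H$ preserves $e$ and all the arcs $J_n$.

Let $\Delta_0$ be the bigon bounded by the arcs of $W^u$ and of $\beta_+$ between
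$e$ and $e^2$. Its tip is $z_0^1$. By Lemma \ref{rigid}, $H$ maps $\Delta_0$ onto
the corresponding bigon of $F_2$. The set $F^{-1}(\Delta_0)$ is the region
between $G$ and the convex graph $F^{-1}(\beta_+)$, which passes below $R_0$ near
$x=0$. So it contains $\K$ up to $z_0$. By Proposition \ref{tip}, $H$ sends $z_0$
and all basic critical points below it to basic points.

\smallskip\noindent\emph{The induction.}
We prove the following statements, together with their analogues for $H^{-1}$.
\begin{enumerate}
\item[$(a_n)$] If $c\in\mfc_1\cap J_n$, then $H$ sends $c$ and all basic critical
points below $c$ to basic points.
\item[$(b_n)$] $H$ maps $\mfc_1\cap J_n$ into $\mfc_2\cap J_n$.
\end{enumerate}
We have just proved $(a_0)$. It implies $(b_0)$, since $J_0$ has no post-critical
point. Let $n\ge1$, and assume both statements for $n-1$. Then $H$ matches the
post-critical points of $J_n$ for the two maps. So $(b_n)$ follows from $(a_n)$.

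To prove $(a_n)$, let $c\in\mfc_1\cap J_n$. Take the lens $L$ and the point
$z\in\mfc_1\cap J_{n-1}\cap L$ given by Lemma \ref{parent}. If $c=z$ or $c$ is
below $z$, apply $(a_{n-1})$. Otherwise the crosscut of $L$ through $c$ meets the
two branches of $\alpha_z$, at points $P$ and $P'$. Let $U$ be the arc of the
crosscut between them. Together with an arc of $\alpha_z$ it bounds a disc $V$,
which contains $\K$ from $z$ to $c$. Then $\Delta=F_1(V)$ is a bigon, with sides
$J=F_1(U)$ and $\gamma\subset\beta_z$.

We check that $H(\Delta)$ is a bigon. By $(b_{n-1})$, $H(z)\in\mfc_2$. The stable
arc $H(\gamma)$ contains $F_2(H(z))$, so it lies in $\beta_{H(z)}$ by Lemma
\ref{rigid}. The arc $U\subset J_n$ has no post-critical point, so neither has
$H(U)$. The endpoints of $H(U)$ lie on $\alpha_{H(z)}$. By Lemma \ref{lap},
$H(U)$ contains exactly one critical point, in its interior. Its image is the
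only post-critical point of $H(J)$, as required.

Proposition \ref{tip} now applies to the basic critical points above $z$, up to
and including $c$. The remaining ones are covered by $(a_{n-1})$. This proves
$(a_n)$, and the argument for $H^{-1}$ is the same.

\smallskip
Thus $H:W_1^u\to W_2^u$ preserves $X$, $z_0$, the basic critical points and the
post-critical points. So the folding patterns coincide, and by part (1) the
kneading sets coincide too.
\end{proof}

\end{document}
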